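# Monotone systems of stochastic PDEs reflected in a convex set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and uniqueness for monotone coercive systems of stochastic PDEs reflected pointwise in a convex set. The system may be nonlinear, fully coupled and of any order, the noise need not vanish on the boundary, and the data need only be square integrable. The normal cone may be replaced by any maximal monotone graph whose domain has an interior point. As an application, we remove the boundedness, fourth-moment and boundary-regularity assumptions from the theorems of Matoussi, Sabbagh and Zhang. For their equations we also prove uniqueness under a pointwise Skorokhod condition, and the penalization rate $n^{-1/4}$, which is optimal for the backward equation.

## 1. Introduction

Matoussi, Sabbagh and Zhang [MSZ] study the $\mathbb R^k$-valued system

$$du+[\mathcal Lu+f(t,x,u,\nabla u\,\sigma)]\,dt+h(t,x,u,\nabla u\,\sigma)\,d\overleftarrow W=-\nu(dt,dx),\qquad u_T=\Phi. \tag{1}$$

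Here $\mathcal L=\frac12\operatorname{tr}(\sigma\sigma^*\nabla^2)+b\cdot\nabla$ acts componentwise on $\mathbb R^d$, and the measure $\nu$ keeps $u$ in a convex set $D$. They solve (1) through the backward doubly stochastic equation (BDSDE)

$$Y_t=\xi+\int_t^Tf_s(Y_s,Z_s)\,ds+\int_t^Th_s(Y_s,Z_s)\,d\overleftarrow W_s-\int_t^TZ_s\,dB_s+K_T-K_t. \tag{2}$$

Their theorems assume a $C^2$ boundary, $L^4$ terminal data, bounded Lipschitz $f,h$, and a matrix bound on $hh^*$. They remark that other convex sets can be approximated and that fourth moments can replace boundedness. Uniqueness for (1) is stated among measures represented by a process $K$.

### Previous results

- **Systems.** Sabbagh and Zhang [SZ] add a divergence term $\operatorname{div}g(u,\nabla u)$ to a uniformly elliptic operator, still with bounded $f,g,h$, $L^4$ data and a $C^2$ boundary. Yang and Zhang [YZ] treat quasilinear second-order systems analytically. Deterministic systems with moving convex obstacles are treated in [KRS].
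- **Scalar equations.** The obstacle theory in [MS, DMZ, DL] uses the order of $\mathbb R$. For operators of $p$-Laplace type, [STVZ] proves existence for sufficiently regular additive noise, and [Sa] obtains comparison results under extra regularity of the solution or the measure.
- **Abstract equations.** Răşcanu [Ra] constructs generalized solutions, defined as limits of approximations, for a fixed maximal monotone operator and noise that is Lipschitz in the Hilbert norm. The recent paper [R26] treats reflection in a domain of the Hilbert space. A pointwise constraint has empty interior in $L^2$.
- **Backward equations.** For $h=0$, convex sets and subdifferentials are treated in [GP, PR], and one-dimensional monotone graphs with jumps in [EOO]. For BDSDEs, [RZA] considers subdifferentials with an absolutely continuous multivalued term.
- **Rates.** For forward SDEs in a general convex set, Słomiński [Sl] proved the penalization rate $(\log n/n)^{1/4}$.

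### What is new

Theorem 1 is the main result. It gives existence, uniqueness and an energy identity for pointwise reflection in the Krylov–Rozovskii class. Solutions are defined by a condition on the solution and its measure, not as limits of approximate solutions. No maximum principle, and no compatibility between the equation and $D$, is assumed. To my knowledge this is new already for the $p$-Laplace system.

Theorems 2 and 3 prove the two theorems of [MSZ] under the hypotheses of the unreflected theory, for general monotone graphs, and with a uniqueness class that does not refer to BDSDEs. Theorem 4 gives the rate.

We do not treat space-time white noise, pseudomonotone operators or moving obstacles.

## 2. Results

Throughout, $A$ is a maximal monotone graph on $\mathbb R^k$ whose domain has an interior point $y_0$. The closure $D$ of the domain is convex, and $s_D(z)=\sup_{y\in D}y\cdot z$. Reflection is the case $A=N_D$, the outward normal cone.

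We use these standard facts [Br]. The resolvent $J_n=(I+A/n)^{-1}$ is nonexpansive and converges locally uniformly to the projection on $D$. The map $A_n=n(I-J_n)$ is Lipschitz and monotone, and $A_ny\in A(J_ny)$. Also, $A$ is bounded by some $M$ on some ball $\bar B(y_0,r)\subset\operatorname{Dom}A$. As in Cépa [Ce], monotonicity against the point $y_0+ra/|a|$ gives

$$r|a|\le (y-y_0)\cdot a+M(|y-y_0|+r),\qquad a\in A(y). \tag{3}$$

For $A=N_D$ one can take $M=0$.

### 2.1. General systems

Let $O\subset\mathbb R^d$ be open and let $m$ be a Radon measure on $O$ with full support. Put $H=L^2(O,m;\mathbb R^k)$, with norm $\|\cdot\|$ and product $(\cdot,\cdot)$. Put $\mathcal T=C_c^\infty(O;\mathbb R^k)$, $Q_t=[0,t]\times O$ and $Q=Q_T$.

Let $V\supset\mathcal T$ be a separable reflexive Banach space continuously embedded in $H$. Let $\Lambda:\mathcal T\to H$ be linear and skew-symmetric. It may be zero; it accommodates the drift of a degenerate operator. We assume:

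**(S)** There are integral operators $R_j$ on $H$, with symmetric nonnegative scalar kernels in $C_c^\infty(O\times O)$ and $\int R_j(x,x')\,m(dx')\le1$, such that:

- $R_jv\to v$ in $V$ for every $v\in V$;
- $\Lambda R_j-R_j\Lambda$ extends to a bounded operator $C_j$ on $H$, and $C_j\to0$ strongly.

Set $S_j=R_j^2$.

Let $W$ be a cylindrical Wiener process for a filtration satisfying the usual conditions. Let $F_t(\omega,\cdot)$ map $V$ to $V^*$, and let $G_t(\omega,\cdot)$ map $V$ to the Hilbert–Schmidt operators into $H$. Both are progressively measurable. We assume the Krylov–Rozovskii conditions, with $p\ge2$, $p'=p/(p-1)$, $c,\delta>0$ and a progressive $0\le g\in L^1(\Omega\times[0,T])$:

**(K)** $F$ is hemicontinuous, and

$$\begin{aligned}
2\langle Fv-Fv',v-v'\rangle+\|Gv-Gv'\|^2&\le c\|v-v'\|^2,\\
2\langle Fv,v\rangle+\|Gv\|^2&\le c\|v\|^2-\delta\|v\|_V^p+g_t,\\
\|Fv\|_{V^*}^{p'}&\le c\|v\|_V^p+g_t.
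\end{aligned}$$

The problem is $du+A(u)\,dt\ni(\Lambda u+Fu)\,dt+Gu\,dW$ with $u_0=\xi$. For an $\mathbb R^k$-valued Radon measure $\mu$ on $Q$, write its Lebesgue decomposition as

$$\mu=a\,dt\,dm+\mathbf n\,|\mu^s|,\qquad|\mathbf n|=1.$$

**Definition.** A *candidate* is a pair $(u,\mu)$ with the following properties. The process $u$ is adapted, continuous in $H$ and $D$-valued, with $u_0=\xi$ and $\mathbb E\sup_t\|u_t\|^2+\mathbb E\int_0^T\|u\|_V^p\,dt<\infty$. The measure $\mu$ is a random Radon measure. Almost surely, for all $t$ and $\varphi\in\mathcal T$,

$$(u_t,\varphi)+\int_{Q_t}\varphi\cdot d\mu=(\xi,\varphi)+\int_0^t[\langle Fu,\varphi\rangle-(u,\Lambda\varphi)]\,ds+\Big(\varphi,\int_0^tGu\,dW\Big). \tag{4}$$

A candidate is a *solution* if

$$a\in A(u)\ \text{a.e.},\qquad \int_QS_ju\cdot d\mu\longrightarrow\Gamma_T\ \text{ in probability}, \tag{5}$$

where $\Gamma_t=\int_{Q_t}u\cdot a\,ds\,dm+\int_{Q_t}s_D(\mathbf n)\,d|\mu^s|$.

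For $A=N_D$, put $\mathbf n=d\mu/d|\mu|$ everywhere. The limit in (5) then reads

$$\int_Q[s_D(\mathbf n)-\mathbf n\cdot S_ju]\,d|\mu|\to0.$$

The integrand is the distance from the local average $S_ju$ to the supporting hyperplane of $D$ with normal $\mathbf n$. So (5) is the Skorokhod condition, written for a function that need not be continuous in $x$.

**Theorem 1.** Assume (S), (K) and $0\in A(0)$. Let $\xi\in L^2(\Omega,\mathcal F_0;H)$ be $D$-valued. Then there is exactly one solution. Moreover:

1. For a candidate with $a\in A(u)$ a.e., the limit in (5) is equivalent to the energy identity
$$\|u_t\|^2+2\Gamma_t=\|\xi\|^2+\int_0^t\big(2\langle Fu,u\rangle+\|Gu\|^2\big)ds+2\int_0^t(u,Gu\,dW),\quad t\le T. \tag{6}$$
Hence the notion of solution does not depend on the choice of $R_j$.
2. Solutions satisfy $\mathbb E\|u_t-u'_t\|^2\le e^{ct}\,\mathbb E\|\xi-\xi'\|^2$.
3. The solutions $u^n$ with $A_n$ in place of $A$ converge to $u$ in $L^2(\Omega\times[0,T];H)$, and in $L^2(\Omega;H)$ at each time. If $-\delta\|v-v'\|_V^2$ can be added to the right side of the first inequality in (K), they also converge in $L^2(\Omega\times[0,T];V)$.
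4. If $0\in\operatorname{int}\operatorname{Dom}A$, and either $m(O)<\infty$ or $A=N_D$, then $\mathbb E|\mu|(Q)<\infty$.

**Examples.** Take $m=dx$ and $\Lambda=0$. Let $V=H^s(\mathbb R^d)$, or $V=W_0^{s,p}(O)$ with $O$ bounded and Lipschitz, where $s\in\mathbb N$. The standard cutoffs $\chi_j\in C_c^\infty(O;[0,1])$ satisfy $\chi_jv\to v$ in $V$ (by Hardy's inequality in the second case). So (S) holds with $R_jv=\chi_j\,\rho_{\varepsilon_j}*(\chi_jv)$, where $\rho_\varepsilon$ is a standard even mollifier and $\varepsilon_j\to0$ fast enough.

Theorem 1 therefore covers the $p$-Laplace system, the Lamé system and $F=-\Delta^2$. The set $D$ can be any closed convex set with nonempty interior that contains $0$, possibly on its boundary. The theorem also gives existence and uniqueness for the equation of [SZ] under their Lipschitz and contraction conditions alone, with $L^2$ data.

### 2.2. The equations of [MSZ]

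For (1) and (2) we translate $y$ and move a constant from $A$ to $f$, so that $y_0=0\in A(0)$. The Lipschitz condition is that of Pardoux and Peng [PP]: for increments in $(y,z)$,

$$|\Delta f|^2\le c(|\Delta y|^2+|\Delta z|^2),\qquad|\Delta h|^2\le c|\Delta y|^2+\alpha|\Delta z|^2,\qquad\alpha<1. \tag{L}$$

Write $f^0,h^0$ for the values at $y=z=0$.

Let $B,W$ be independent finite-dimensional Brownian motions and $\mathcal F_t=\mathcal F_t^B\vee\mathcal F^W_{t,T}$. The coefficients of (2) are $\mathcal F_t$-measurable at time $t$. As in [MSZ], $\mathcal S^2$ and $\mathcal H^2$ are the spaces of such processes with squared norms $\mathbb E\sup|Y|^2$ (continuous paths) and $\mathbb E\int|Z|^2dt$.

A solution of (2) consists of $(Y,Z)\in\mathcal S^2\times\mathcal H^2$ with $Y\in D$, and a continuous $K$ with $K_0=0$ and integrable total variation $|K|_T$. It must satisfy, almost surely and as measures,

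$$(Y_t-y)\cdot(dK_t+a\,dt)\le0\qquad\text{for all }(y,a)\in A. \tag{7}$$

For $A=N_D$ this is the Skorokhod condition of [MSZ]. Let $(Y^n,Z^n)$ solve (2) with $K$ replaced by $K^n_t=-\int_0^tA_n(Y^n_s)\,ds$. It exists by [PP].

**Theorem 2.** Assume (L), $f^0,h^0\in\mathcal H^2$, and that $\xi\in L^2(\mathcal F_T)$ is $D$-valued. Then (2) has exactly one solution, and

$$\mathbb E\Big[\sup|Y^n-Y|^2+\sup|K^n-K|^2+\int_0^T|Z^n-Z|^2dt\Big]\to0.$$

The interior point cannot be dropped. Suppose $D$ lies in a hyperplane with unit normal $e$, and take $f=0$, $h=e$ and $W$ scalar. Project (2) on $e$ and condition on $W$. This would show that $W$ has finite variation.

For (1), let $w=(1+|x|^2)^{-q/2}$ with $q>d$, let $m=w\,dx$, and let $V=\{v\in H:\nabla v\,\sigma\in H\}$. Candidates and solutions are defined by reversing time and setting $\mu=-w\nu$; Section 5 identifies $\Lambda$ and $F$. Write $-\nu=a\,dt\,dx+\mathbf n|\nu^s|$. The *pointwise Skorokhod condition* is:

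**(P)** Almost surely, $a\in A(u)$ a.e., and for $|\nu^s|$-a.e. $(t,x)$, the point $x$ is a Lebesgue point of $u_t$ whose Lebesgue value $u_t^*(x)$ satisfies $\mathbf n(t,x)\in N_D(u^*_t(x))$.

For $A=N_D$ this gives $|\nu|(u^*\notin\partial D)=0$ literally.

Let $X_{t,s}(x)$ be the flow of $dX=b(X)\,ds+\sigma(X)\,dB$. The probabilistic statements use, as in [MSZ, §3.3] and [BM], the equivalence of norms

$$C^{-1}\int|\varphi|\,dm\le\int\mathbb E|\varphi(X_{t,s}(x))|\,m(dx)\le C\int|\varphi|\,dm. \tag{N}$$

We list (N) as a hypothesis. For the smooth coefficients in (b) below, it follows from $|\mathcal L^*w|\le Cw$ when $\sigma$ is bounded or affine.

**Theorem 3.** Let $f,h$ be measurable and satisfy (L), with $f^0,h^0\in L^2(dt\,dm)$. Let $\Phi\in H$ be $D$-valued.

**(a)** If $b,\sigma$ are Lipschitz and $\sigma\in C^2$, then (1) has exactly one solution, and $\mathbb E\int w\,d|\nu|<\infty$. Every candidate satisfying (P) equals this solution. No ellipticity is required.

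**(b)** Suppose also that $b\in C^2$ and $\sigma\in C^3$ have bounded derivatives, as in [MSZ], and that (N) holds. Then the solution satisfies (P). Fix $t$, and let $(Y^x,Z^x,K^x)$ solve (2) on $[t,T]$ with $\Phi,f,h$ evaluated along $X_{t,\cdot}(x)$. Then

$$Y_s^x=u_s(X_{t,s}(x)),\qquad Z_s^x=(\nabla u_s\,\sigma)(X_{t,s}(x))\qquad\text{a.e.}$$

Almost surely, for every bounded Borel $\psi$ with compact support,

$$\int_{[t,T]\times\mathbb R^d}\psi\,d\nu=\int_{\mathbb R^d}\int_t^T\psi(s,X_{t,s}(x))\det\nabla X_{t,s}(x)\,dK^x_s\,dx. \tag{8}$$

**Theorem 4.** In Theorem 2, let $A=N_D$ and let $h$ be bounded. Then

$$\|Y^n-Y\|_{\mathcal S^2}+\|Z^n-Z\|_{\mathcal H^2}\le Cn^{-1/4},$$

where $C$ depends only on $T,c,\alpha,r$ and bounds for $\|h\|_\infty$, $\|\xi\|_{L^2}$, $\|f^0\|_{\mathcal H^2}$. The order $n^{-1/4}$ is optimal for such a bound, already for a half-line. For the same $A$ and bounded $h$ in Theorem 3(b), $\mathbb E\int_0^T\|u^n-u\|_V^2\,dt\le Cn^{-1/2}$.

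## 3. Proof of Theorem 1

The proofs in [MSZ, SZ] apply Itô's formula to powers of $\operatorname{dist}(u^n,D)$. For a general coupled operator the resulting terms have no sign. We instead take a weak limit, which might jump in time, and bound its energy loss by doubling the space variable. Minty's argument then forces equality in that bound.

Sub-Markov smoothing was used by Marinelli and Scarpa [MaS] for everywhere defined scalar graphs. The function $\Psi$ below is Penot's variant [Pe] of the Fitzpatrick function.

### 3.1. Three lemmas

Call an affine function $\ell$ on $\mathbb R^{2k}$ *admissible* if $\ell(y,a)\le y\cdot a$ on the graph of $A$. Let $\Psi$ be the supremum of all admissible functions. By the Lindelöf property, countably many suffice.

**Lemma 1.** We have $\Psi\ge0$ and

$$y\cdot a'+y'\cdot a\le\Psi(y,a)+\Psi(y',a'). \tag{9}$$

Moreover $\Psi(y,a)\ge y\cdot a$, with equality exactly when $a\in A(y)$.

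*Proof.* The zero function is admissible because $0\in A(0)$. For $(y',a')\in A$, monotonicity shows that

$$(y,a)\mapsto y\cdot a'+y'\cdot a-y'\cdot a' \tag{10}$$

is admissible. Hence, if $\Psi(y,a)<\infty$, the function $(y',a')\mapsto y\cdot a'+y'\cdot a-\Psi(y,a)$ is admissible. This proves (9), and taking equal pairs gives $\Psi\ge y\cdot a$.

On the graph, $\Psi\le y\cdot a$ by definition. Conversely, if $\Psi(y,a)=y\cdot a$, then (10) gives $(y-y')\cdot(a-a')\ge0$ for all $(y',a')\in A$. By maximality, $a\in A(y)$. ∎

To any pair $(u,\mu)$ associate the nonnegative measure

$$\Gamma=\Psi(u,a)\,dt\,dm+s_D(\mathbf n)|\mu^s|,\qquad\Gamma_t=\Gamma(Q_t).$$

When $a\in A(u)$, this agrees with the earlier $\Gamma_t$. For a weakly càdlàg path with initial datum $\xi$, we set $u_{0-}=\xi$ and $\Delta u_t=u_t-u_{t-}$.

**Lemma 2.** Let $u,u'$ be weakly càdlàg paths in $H$ with $D$-valued left limits, and let $\mu,\mu'$ be Radon measures. For every interval $I\subset[0,T]$,

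$$\int_{I\times O}S_ju'_{t-}\cdot d\mu+\int_{I\times O}S_ju_{t-}\cdot d\mu'\le\Gamma(I\times O)+\Gamma'(I\times O).$$

*Proof.* The kernel of $S_j$ is symmetric, nonnegative, compactly supported and of mass at most one. Since $0\in D$, we have $S_ju'_{t-}(x)\in D$ at every point. So $\mu^s$ contributes at most $\int s_D(\mathbf n)\,d|\mu^s|$, and likewise for $\mu'$.

For the absolutely continuous parts, apply (9) to $(u,a)(t,x)$ and $(u',a')(t,x')$. Integrate against $S_j(x,x')\,m(dx)\,m(dx')\,dt$, and use symmetry, the mass bound and $\Psi\ge0$. ∎

**Lemma 3.** Let $u$ be adapted and weakly càdlàg in $H$, with the moments required of a candidate. Suppose $(u,\mu)$ satisfies (4) with $Fu,Gu$ replaced by progressive processes $\hat F\in L^{p'}(\Omega\times[0,T];V^*)$ and $\hat G\in L^2$. Define

$$2\Pi_t=\|\xi\|^2-\|u_t\|^2+\int_0^t\big(2\langle\hat F,u\rangle+\|\hat G\|^2\big)ds+2\int_0^t(u,\hat G\,dW).$$

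Then

$$\int_{Q_t}S_ju_{s-}\cdot d\mu-\frac12\sum_{s\le t}\|R_j\Delta u_s\|^2\longrightarrow\Pi_t$$

in probability for each $t$, and along a subsequence almost surely for all $t$.

*Proof.* By Schur's test the $R_j$ are contractions of $H$, so $R_j\to I$ strongly on $H$. By the closed graph theorem, $R_j:H\to V$ and $\Lambda R_j:H\to H$ are bounded. By uniform boundedness, $S_j\to I$ strongly on $V$. Skew-symmetry gives

$$2(v,\Lambda S_jv)=(v,(C_jR_j+R_jC_j)v),$$

first on $\mathcal T$ and then on $H$. This expression tends to zero and is bounded in absolute value by $C\|v\|^2$.

Test (4) with $R_jv$, $v\in H$. This shows that $R_ju$ is a càdlàg $H$-valued semimartingale; the measure term has finite variation because the kernel is bounded and compactly supported. Itô's formula gives

$$\begin{aligned}
2\int_{Q_t}S_ju_{s-}\cdot d\mu-\sum_{s\le t}\|R_j\Delta u_s\|^2={}&\|R_j\xi\|^2-\|R_ju_t\|^2+2\int_0^t(S_ju,\hat G\,dW)\\
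&+\int_0^t\big(2\langle\hat F,S_ju\rangle-2(u,\Lambda S_ju)+\|R_j\hat G\|^2\big)ds.
\end{aligned}$$

The stochastic integral converges uniformly in probability. The other terms on the right converge pathwise for every $t$, by dominated convergence. ∎

Suppose in addition that the left limits of $u$ are $D$-valued. Lemma 3, Lemma 2 with equal pairs, and Fatou's lemma give, almost surely for all $t$,

$$\Pi_t+\frac12\sum_{s\le t}\|\Delta u_s\|^2\le\Gamma_t,\qquad\Pi_T-\Pi_t\le\Gamma((t,T]\times O). \tag{11}$$

### 3.2. Energy identity and uniqueness

By Lemma 3, the limit in (5) says that $\Pi_T=\Gamma_T$. By (11), this forces $\Pi_t=\Gamma_t$ for every $t$, which is (6). This proves assertion 1.

For two solutions, Lemma 2 gives

$$\int_{Q_t}S_j(u-u')\cdot d(\mu-\mu')\ge\int_{Q_t}S_ju\cdot d\mu-\Gamma_t+\int_{Q_t}S_ju'\cdot d\mu'-\Gamma'_t\longrightarrow0.$$

So the process $\Pi$ of Lemma 3, formed for $u-u'$, is nonnegative. Taking expectations and using (K) and Gronwall's lemma proves assertion 2. If $\xi=\xi'$, then $u=u'$, and (4) gives $\mu=\mu'$.

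### 3.3. Existence

**Step 1: approximation.** The operators $\Lambda_n=R_n\Lambda R_n$ are bounded and skew-symmetric. For $\varphi\in\mathcal T$ we have $\Lambda_n\varphi=S_n\Lambda\varphi+R_nC_n\varphi\to\Lambda\varphi$. The coefficients of

$$du^n=(\Lambda_nu^n+Fu^n-A_nu^n)\,dt+Gu^n\,dW,\qquad u^n_0=\xi,$$

satisfy (K). By the Krylov–Rozovskii theorem [LR, Theorems 4.2.4 and 4.2.5], this equation has a unique $H$-continuous solution in $L^p(\Omega\times[0,T];V)$, and Itô's formula holds for $\|u^n\|^2$.

Put

$$v^n=J_nu^n,\qquad a^n=A_nu^n,\qquad e^n=v^n\cdot a^n\ge0,\qquad\varrho^n=\sup_t\|u_t^n\|.$$

Then $u^n\cdot a^n=e^n+|a^n|^2/n$. Itô's formula, (K) and Gronwall's lemma give

$$\mathbb E\Big[\int_0^T\|u^n\|_V^p\,dt+\int_Qe^n\,dt\,dm+\frac1n\int_0^T\|a^n\|^2dt\Big]\le C.$$

By (K), $Fu^n$ is bounded in $L^{p'}$ and $Gu^n$ in $L^2$. The Burkholder–Davis–Gundy (BDG) inequality then bounds $\varrho^n$ in $L^2(\Omega)$. Also $u^n-v^n=a^n/n\to0$ in $L^2$.

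Let $\gamma_t=e^{-(c+1)t}$. Along a subsequence, weakly in the corresponding spaces,

$$(u^n,Fu^n,Gu^n,u_T^n,\varrho^n)\rightharpoonup(u,\hat F,\hat G,\eta,\varrho),\qquad\text{and}\qquad\mathbb E\int_Q\gamma e^n\to e_*.$$

Since $v^n\rightharpoonup u$, the limit $u$ is $D$-valued.

By Mazur's lemma, suitable convex combinations of the terms of index at least $n$ converge strongly. Denote them by bars, and use the same weights for $v^n,a^n,e^n$. After a further extraction, these strong convergences and $\bar v^n\to u$ hold almost surely in the pathwise norms, and the stochastic integrals converge uniformly. By Fatou's lemma,

$$L:=\liminf_n\int_Q\gamma\,\bar e^n\,dt\,dm\qquad\text{satisfies}\qquad\mathbb EL\le e_*. \tag{12}$$

**Step 2: the measure.** Fix $\omega$ outside a null set and pass to a subsequence realizing $L<\infty$. Average the equations tested with $\varphi$. Replacing each $\Lambda_i\varphi$ by $\Lambda\varphi$ costs at most $T\bar\varrho^n\sup_{i\ge n}\|(\Lambda_i-\Lambda)\varphi\|$, which tends to zero. The equation at time $T$ therefore shows that $\int_Q\varphi\cdot\bar a^n$ converges for each $\varphi\in\mathcal T$.

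For $\phi\in C_c^\infty(O;[0,1])$, inequality (3) yields

$$r\int_Q\phi|\bar a^n|\le\int_Q\bar e^n-\int_Q\phi\,y_0\cdot\bar a^n+C_\phi(1+\bar\varrho^n).$$

The right side is bounded. We may thus assume that $\bar a^n\to\mu$ and $\bar e^n\to e$ vaguely as measures on $Q$, that $|\bar a^n|$ converges vaguely, and that $\bar u_t^n\to u_t$ for a.e. $t$.

Equation (4), with $\hat F,\hat G$, then holds for all $\varphi$ at a.e. $t$, and at $t=T$ with $u_T:=\eta$. At these times $\|u_t\|\le\varrho$. Every term of (4) other than $(u_t,\varphi)$ is càdlàg in $t$. So $u$ has a weakly càdlàg version, bounded by $\varrho$, which satisfies the equation for all $t$. Its left limits are $D$-valued, because the $D$-valued functions form a weakly closed subset of $H$.

For $t<T$ this version is the weak limit of $\varepsilon^{-1}\int_t^{t+\varepsilon}u_s\,ds$, so it is adapted. The equation determines $\mu$. Hence $\mu$ is measurable and independent of the subsequences chosen for each $\omega$. Under the hypotheses of assertion 4, we can use (3) with $y_0=0$ and no cutoff, obtaining $|\mu|(Q)\le C(1+L+\varrho)$. This proves that assertion.

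**Step 3: $\Gamma\le e$.** Let $\ell(y,a)=\lambda\cdot y+\lambda'\cdot a+\lambda''$ be admissible. Since $a^n\in A(v^n)$, we have $\bar e^n\ge\ell(\bar v^n,\bar a^n)$. In the limit,

$$e\ge(\lambda\cdot u+\lambda'')\,dt\,dm+\lambda'\cdot\mu.$$

Take absolutely continuous parts and a countable supremum: the density of $e$ is at least $\Psi(u,a)$. Take singular parts and use (10): $e^s\ge y'\cdot\mu^s$ for all $y'\in\operatorname{Dom}A$, so $e^s\ge s_D(\mathbf n)|\mu^s|$. Thus $\Gamma\le e$.

Let $\kappa=\gamma_T\delta_T+(c+1)\gamma_t\,dt$. This is a probability measure with $\kappa([s,T])=\gamma_s$. By (11),

$$\int\Big(\Pi_t+\frac12\sum_{s\le t}\|\Delta u_s\|^2\Big)\kappa(dt)\le\int\Gamma_t\,\kappa(dt)=\int_Q\gamma\,d\Gamma\le L. \tag{13}$$

In particular, $\pi:=\mathbb E\int\Pi_t\,\kappa(dt)\le e_*$.

**Step 4: Minty's argument.** For progressive $z\in L^p(\Omega\times[0,T];V)$, set

$$\mathcal D(z)=\mathbb E\int_0^T\gamma\big[(c+1)\|u-z\|^2-2\langle\hat F-Fz,u-z\rangle-\|\hat G-Gz\|^2\big]dt.$$

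Define $\mathcal D_n(z)$ in the same way from $(u^n,Fu^n,Gu^n)$. By (K), $\mathcal D_n(z)\ge\mathbb E\int\gamma\|u^n-z\|^2dt$.

By the definition of $\Pi$, the terms of $\mathcal D(z)$ that do not involve $z$ sum to

$$\mathbb E\|\xi\|^2-\gamma_T\mathbb E\|u_T\|^2-2\pi.$$

By Itô's formula, the corresponding terms of $\mathcal D_n(z)$ sum to at most

$$\mathbb E\|\xi\|^2-\gamma_T\mathbb E\|u^n_T\|^2-2\,\mathbb E\int_Q\gamma e^n.$$

The remaining terms converge by weak convergence. Therefore

$$\mathcal D(z)\ge\limsup_n\big[\mathcal D_n(z)+\gamma_T\mathbb E\|u_T^n-u_T\|^2\big]+2(e_*-\pi)\ge0.$$

But $\mathcal D(u)=-\mathbb E\int\gamma\|\hat G-Gu\|^2dt\le0$. It follows that

$$\hat G=Gu,\qquad\pi=e_*,\qquad\mathcal D_n(u)\to0,\qquad\mathbb E\|u^n_T-u_T\|^2\to0. \tag{14}$$

Take $z=u-\varepsilon z'$ in $\mathcal D(z)\ge0$, discard the nonpositive noise term, divide by $\varepsilon$ and let $\varepsilon\downarrow0$. Hemicontinuity gives $\mathbb E\int\gamma\langle\hat F-Fu,z'\rangle\,dt\le0$ for all $z'$. So $\hat F=Fu$.

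**Step 5: continuity and the inclusion.** By (12) and $\pi=e_*$, we have $\int\Pi\,d\kappa=L$ almost surely. Since $\kappa$ has an atom at $T$, (11) and (13) imply that $u$ has no jumps and that $\Pi_T=\Gamma_T$. By (11), $\Pi_t=\Gamma_t$ for all $t$.

By (4), $\mu$ charges no time slice, so $\Gamma_t$ is continuous. Hence $\|u_t\|$ is continuous. Being weakly continuous, $u$ is continuous in $H$.

It remains to prove $a\in A(u)$. Almost surely along a subsequence, $\int S_ju\cdot d\mu\to\Gamma_T$. The singular part of this integral is at most $\int s_D(\mathbf n)\,d|\mu^s|$. So, with $\psi=\Psi(u,a)$, we get $\liminf\int S_ju\cdot a\ge\int\psi$. Consequently

$$\int_0^T\!\!\iint S_j(x,x')\big[\psi(x)+\psi(x')-u(x)\cdot a(x')-u(x')\cdot a(x)\big]\,m(dx)\,m(dx')\,dt\to0,$$

and the bracket is nonnegative by (9).

Let $E\subset Q$ have finite measure, with $u,a,\psi$ bounded on $E$. Restrict the integral to $(t,x),(t,x')\in E$. Since $S_j\to I$ in $L^2$, the restricted integral tends to $2\int_E(\psi-u\cdot a)$. Thus $\psi=u\cdot a$ a.e., and Lemma 1 gives $a\in A(u)$. So $(u,\mu)$ is a solution.

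**Step 6: penalization.** Apply what has been proved to the zero graph and the drift $F-A_n$. In this case $\mu=0$, and (6) is Itô's formula for the penalized equation with $\Lambda$ itself. Steps 1–5 apply to these solutions with $\Lambda_n=\Lambda$. Now (14) and uniqueness, used on each interval $[0,t]$, give assertion 3. ∎

## 4. Proof of Theorem 2

We use the Itô formula of [PP, Lemma 1.3], whose proof is unchanged by a continuous term of finite variation. Let $\mathcal G_t=\mathcal F_t^B\vee\mathcal F_{0,T}^W$. This is a filtration for which $B$ is a Brownian motion.

**Uniqueness.** Write $-dK=a_t\,dt+\mathbf n_t\,d|K^s|$. Use (7) on a countable dense subset of the graph. By maximality, $a_t\in A(Y_t)$ a.e., and $\mathbf n_t\in N_D(Y_t)$ for $|K^s|$-a.e. $t$. Two solutions therefore satisfy $(Y-Y')\cdot d(K-K')\le0$. Itô's formula for $|Y-Y'|^2$, (L) and Gronwall's lemma give uniqueness.

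**Uniform estimates.** Put $a^n=A_nY^n$, so that $Y^n\cdot a^n\ge0$. Itô's formula reads

$$\begin{aligned}|Y_t^n|^2+\int_t^T\big(|Z^n|^2+2Y^n\cdot a^n\big)ds={}&|\xi|^2+\int_t^T(2Y^n\cdot f+|h|^2)\,ds\\&+2\int_t^TY^n\cdot h\,d\overleftarrow W-2\int_t^TY^n\cdot Z^ndB.\end{aligned} \tag{15}$$

From (L), Gronwall's lemma, BDG, (3) and the equation itself we obtain

$$\mathbb E\Big[\sup|Y^n|^2+\int|Z^n|^2+\sup|K^n|^2+|K^n|_T\Big]\le C\,\mathbb E\Big[1+|\xi|^2+\int(|f^0|^2+|h^0|^2)\Big]. \tag{16}$$

Call the data *frozen* if $f,h$ do not depend on $(y,z)$. Since $A_n$ is monotone, the same computation applies to differences. It shows that the map from frozen $L^2$ data $(\xi,f,h)$ to $(Y^n,Z^n)\in\mathcal S^2\times\mathcal H^2$ is Lipschitz, uniformly in $n$.

**Bounded frozen data.** Let $\Theta_n$ be the supremum over $t$ of the sum of the first three terms on the right of (15). It is bounded in $L^2$, by (16) and BDG. With $I_t=\int_t^TY^n\cdot a^n\,ds$, conditioning (15) gives

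$$|Y_t^n|^2+2\,\mathbb E[I_t\mid\mathcal G_t]\le\mathbb E[\Theta_n\mid\mathcal G_t].$$

By Doob's inequality, $\sup|Y^n|$ is bounded in $L^4$. Next, Garsia's argument gives

$$\mathbb EI_0^2=2\,\mathbb E\int_0^TI_t\,Y^n_t\cdot a_t^n\,dt\le\mathbb E[\Theta_nI_0].$$

(Truncate $Y^n\cdot a^n$ first to ensure finiteness.) So $I_0$ is bounded in $L^2$, and by (3) so is $|K^n|_T$.

We now use a device from [EK]. Let $U_t=\int_0^tf\,ds+\int_0^th\,d\overleftarrow W$. Variation of constants gives

$$Y_t^n=\mathbb E\Big[e^{-n(T-t)}\xi+\int_t^Tne^{-n(s-t)}J_nY_s^n\,ds+\int_t^Te^{-n(s-t)}dU_s\Bigm|\mathcal G_t\Big].$$

The first two terms form an average of points of $D$. Hence

$$\operatorname{dist}(Y^n_t,D)\le\mathbb E\Big[\Big|\int_t^Te^{-n(s-t)}dU_s\Big|\Bigm|\mathcal G_t\Big]. \tag{17}$$

By integration by parts, the inner integral is the same average of the increments $U_s-U_t$. Its supremum over $t$ tends to zero by continuity and is at most $2\sup|U|$. By Doob's inequality, $\sup_t\operatorname{dist}(Y_t^n,D)\to0$ in $L^2$.

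Since $J_n$ converges locally uniformly to the projection, $\delta_n:=\sup|Y^n-J_nY^n|\to0$ in probability. The $L^4$ bound upgrades this to $L^2$. Monotonicity gives

$$(Y^n-Y^l)\cdot(a^n-a^l)\ge-|Y^n-J_nY^n|\,|a^l|-|Y^l-J_lY^l|\,|a^n|. \tag{18}$$

By Itô's formula and BDG,

$$\|Y^n-Y^l\|_{\mathcal S^2}^2+\|Z^n-Z^l\|_{\mathcal H^2}^2\le C\,\mathbb E\big[\delta_n|K^l|_T+\delta_l|K^n|_T\big]\to0.$$

**General data.** Truncation and the uniform Lipschitz bound give convergence for all frozen $L^2$ data.

Let $\Xi_n(y,z)$ be the penalized solution with frozen coefficients $f(y,z),h(y,z)$. By monotonicity of $A_n$ and (L), for $\lambda>0$,

$$\mathbb E\int e^{\lambda t}\Big[\Big(\lambda-\frac{2c}{1-\alpha}\Big)|\Delta Y|^2+|\Delta Z|^2\Big]dt\le\mathbb E\int e^{\lambda t}\Big[(c+1)|\Delta y|^2+\frac{1+\alpha}2|\Delta z|^2\Big]dt.$$

For large $\lambda$, the $\Xi_n$ are therefore contractions of $\mathcal H^2\times\mathcal H^2$, for one equivalent norm and with one constant. They converge pointwise, so their fixed points $(Y^n,Z^n)$ converge. The frozen case and the uniform Lipschitz bound improve this to convergence in $\mathcal S^2\times\mathcal H^2$. The equation then gives $\mathbb E\sup|K^n-K|^2\to0$ for a continuous $K$, and (2) holds.

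By (16) and Fatou's lemma, $\mathbb E|K|_T<\infty$. Also $Y\in D$, because $\int\operatorname{dist}(Y^n,D)\,dt\le|K^n|_T/n$. Almost surely, along a random subsequence, $J_nY^n\to Y$ and $K^n\to K$ uniformly while $|K^n|_T$ stays bounded. By Helly's theorem, the inequality $(J_nY^n-y)\cdot(dK^n+a\,dt)\le0$ passes to the limit. This is (7). ∎

## 5. Proof of Theorem 3

We use Friedrichs' lemma in the following form. Let $P$ be a first-order operator with locally Lipschitz principal coefficients and a locally bounded zero-order coefficient. Then $[P,\rho_\varepsilon*]v\to0$ in $L^2_{\rm loc}$ for every $v\in L^2_{\rm loc}$, with local bounds uniform in $\varepsilon$.

### 5.1. Existence and uniqueness

Let $\sigma_1,\dots,\sigma_d$ be the columns of $\sigma$, and put

$$\sigma_0=b-\tfrac12\sum_{i\ge1}(\sigma_i\cdot\nabla)\sigma_i,\qquad P_i=\sigma_i\cdot\nabla,\qquad\theta_i=w^{-1}\operatorname{div}(w\sigma_i).$$

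All sums below run over $i\ge1$. We have $\mathcal L=\frac12\sum P_i^2+P_0$, and the formal adjoint of $P_i$ in $H$ is $-P_i-\theta_i$. All the fields $\sigma_i$ are locally Lipschitz with linear growth. The functions $\theta_1,\dots,\theta_d$ are bounded, and $\theta_0=\theta_*-\frac12\sum P_i(\operatorname{div}\sigma_i)$ with $\theta_*$ bounded. The operator $\Lambda=P_0+\theta_0/2$ is skew-symmetric.

*Condition (S).* Let $T_\varepsilon v=w^{-1/2}\rho_\varepsilon*(w^{1/2}v)$. Let $\chi_j=\chi(\cdot/j)$, where $\chi\in C_c^\infty(\mathbb R^d;[0,1])$ equals one on the unit ball.

Fix $j$ and let $P\in\{P_1,\dots,P_d,\Lambda\}$. The operator $\chi_j[P,T_\varepsilon]\chi_j$ has a bounded kernel with compact support, so it is compact. By Friedrichs' lemma it tends to zero strongly and boundedly as $\varepsilon\to0$. It therefore tends to zero weakly in the Banach space of compact operators, whose dual is the trace class.

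By Mazur's lemma, some convex combination $T^j$ of operators $T_\varepsilon$ with $\varepsilon\le1/j$ satisfies $\|\chi_j[P,T^j]\chi_j\|\le1/j$ for all $d+1$ operators $P$. This is the construction of quasicentral approximate units [Ar].

Set $R_j=e^{-q/j}\chi_jT^j\chi_j$. Its kernel with respect to $m$ is symmetric, and has mass at most one because $|\nabla\log w|\le q$. Also $R_j\to I$ strongly on $H$. The commutator $[P,\chi_j]$ is multiplication by a function bounded by $C\mathbf 1_{\{|x|\ge j\}}$. So $[P,R_j]\to0$ strongly for each $P$, which gives both parts of (S).

*Condition (K).* The form

$$\mathfrak c(v,\varphi)=(\theta_*v,\varphi)+\tfrac12\sum\int(\operatorname{div}\sigma_i)\big(P_iv\cdot\varphi+v\cdot P_i\varphi+\theta_i\,v\cdot\varphi\big)\,dm$$

is bounded on $V\times V$. It equals $\int\theta_0\,v\cdot\varphi\,dm$ when $\varphi$ has compact support. Thus $\mathcal L=\Lambda+F_0$, where

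$$\langle F_0v,\varphi\rangle=-\tfrac12\sum(P_iv,P_i\varphi+\theta_i\varphi)-\tfrac12\mathfrak c(v,\varphi).$$

For each $\varepsilon>0$ we have $2\langle F_0v,v\rangle\le-(1-\varepsilon)\|\nabla v\,\sigma\|^2+C_\varepsilon\|v\|^2$. Since $\alpha<1$, the maps $F=F_0+f$ and $G=h$ satisfy (K) with $p=2$, including the stronger inequality in assertion 3. Theorem 1 gives the first sentence of (a).

### 5.2. Uniqueness under (P)

Let a candidate satisfy (P), and work in forward time. It suffices to prove $\Pi_T=\Gamma_T$.

Let $\eta(y)=N\sqrt{N^2+|y|^2}-N^2$. Its gradient $y(1+|y|^2/N^2)^{-1/2}$ is bounded, and $0\le\nabla^2\eta\le I$. Write a superscript $\varepsilon$ for convolution in $x$ with $\rho_\varepsilon$. For each $x$,

$$du^\varepsilon=\Big[\tfrac12\sum P_i(P_iu)^\varepsilon+P_0u^\varepsilon+f^\varepsilon+r_\varepsilon\Big]dt+h^\varepsilon dW-(\mu/w)^\varepsilon(dt,x),$$

where $r_\varepsilon\to0$ in $L^2(\Omega\times[0,T];L^2_{\rm loc})$ by Friedrichs' lemma. The same lemma gives $P_iu^\varepsilon\to P_iu$ in this space for $i\ge1$.

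Apply Itô's formula to $\eta(u^\varepsilon)$, integrate against $\chi_j\,dm$, integrate by parts, and let $\varepsilon\to0$. At a Lebesgue point $x$ of $u_t$,

$$\sup_{|x'-x|\le\varepsilon}|u_t^\varepsilon(x')-u_t^*(x)|\to0.$$

By (P), this holds $|\mu|$-a.e. Since $\nabla\eta$ is bounded, dominated convergence applies to the measure term. With $z=\nabla u\,\sigma$, we obtain

$$\begin{aligned}
\int_Q\chi_j\nabla\eta(u^*)\cdot d\mu={}&\int\chi_j[\eta(u_0)-\eta(u_T)]\,dm+\int_0^T(\chi_j\nabla\eta(u),h\,dW)\\
&+\int_Q\chi_j\Big[\nabla\eta(u)\cdot f+\tfrac12\operatorname{tr}\big(\nabla^2\eta(u)(hh^*-zz^*)\big)\Big]dt\,dm\\
&-\int_Q\Big[\tfrac12\sum(P_i\chi_j+\theta_i\chi_j)\nabla\eta(u)\cdot P_iu+(P_0\chi_j+\theta_0\chi_j)\eta(u)\Big]dt\,dm.
\end{aligned}$$

Let $N\to\infty$ and then $j\to\infty$. The right side tends to $\Pi_T$ in probability. This follows from dominated convergence and from $\int\theta_0\chi_j|u|^2dm=\mathfrak c(u,\chi_ju)\to\mathfrak c(u,u)$.

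By (P), $u^*\cdot\mu=\Gamma$. So the left side equals $\int\chi_j(1+|u^*|^2/N^2)^{-1/2}d\Gamma$, which tends to $\Gamma_T$. This completes (a).

### 5.3. Proof of (b)

Under the hypotheses of (b), we use two published facts.

- The flow consists of $C^1$ diffeomorphisms. The flow, its inverse and its derivative are jointly continuous in $(s,x)$ [Ku].
- For the unreflected equation with (L) and $L^2(m)$ data, the weak solution is unique, and $(u,\nabla u\,\sigma)$ evaluated along the flow equals the BDSDE solution a.e. [BM, Theorem 3.1].

Apply the second fact to $f-A_n$. A change of variables gives (8) for $\nu^n=-A_n(u^n)\,ds\,dx$ and $K^{n,x}$.

By (N), the right side of (16) is $m$-integrable in $x$. So the convergence in Theorem 2 persists after integration against $m$. By Theorem 1, $u^n\to u$ in $L^2(\Omega\times[0,T];V)$. With (N), this proves the formulas for $Y$ and $Z$.

For smooth compactly supported $\psi(s,x)=\psi_1(s)\psi_2(x)$, the equation gives $\int\psi\,d\nu^n\to\int\psi\,d\nu$ in $L^2(\Omega)$. Choose a subsequence along which, almost surely, this holds for a countable family that determines Radon measures, and $K^n\to K$ in $L^2(m;C[t,T])$. By Fatou's lemma, $\int|K^{n,x}|_T\,dm$ is bounded along a further random subsequence. Along it, $dK^{n,x}_s\,dx\to dK_s^x\,dx$ vaguely. The integrand on the right of (8) is continuous with compact support. So (8) passes to the limit, as an identity of measures.

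To prove (P), take $t=0$ and fix a sample point outside a null set. For every $s$, we have $u_s(X_{0,s}(x))=Y_s^x$ for a.e. $x$. Indeed, this holds for a.e. $s$, and both sides are continuous in $s$ after integration against a test function.

The map $x\mapsto Y^x\in C[0,T]$ is locally Bochner integrable. By Lebesgue's differentiation theorem, for a.e. $x$,

$$\varepsilon^{-d}\int_{|x'-x|<\varepsilon}\sup_s|Y_s^{x'}-Y_s^x|\,dx'\to0.$$

Diffeomorphisms preserve Lebesgue points. So for such $x$ and *every* $s$, the point $X_{0,s}(x)$ is a Lebesgue point of $u_s$ with value $Y^x_s$.

The bijection $(s,x)\mapsto(s,X_{0,s}(x))$ and its inverse preserve Lebesgue-null sets. By (8), it carries the singular part of $\det\nabla X\,dK^x_s\,dx$ to $\nu^s$. By Section 4, the singular part of $-dK_s^x$ has direction in $N_D(Y_s^x)$. Together with (5), this is (P). ∎

## 6. Proof of Theorem 4

### 6.1. Upper bound

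Put $d_n=\operatorname{dist}(Y^n,D)$ and $\delta=n^{-1/2}$. By (16), $\mathbb E\int d_n\,dt\le C/n$.

The function $\phi=\frac12\big((\operatorname{dist}(\cdot,D)-\delta)^+\big)^2$ is half the squared distance to the $\delta$-neighbourhood of $D$. It is convex, has a $1$-Lipschitz gradient, and vanishes on that neighbourhood. Apply Itô's formula to mollifications of $\phi$, discard the nonnegative $Z^n$ term and pass to the limit:

$$n\,\mathbb E\int d_n(d_n-\delta)^+\le\mathbb E\int(d_n-\delta)^+|f|+\tfrac12\|h\|_\infty^2\,\mathbb E\int\mathbf 1_{\{d_n\ge\delta\}}.$$

Use Young's inequality, $\mathbf 1_{\{d_n\ge\delta\}}\le d_n/\delta$, and $d_n^2\le d_n(d_n-\delta)^++\delta d_n$. This gives

$$n\,\mathbb E\int d_n^2\le\frac1n\mathbb E\int|f|^2+\Big(\frac{\|h\|_\infty^2}{\delta}+n\delta\Big)\mathbb E\int d_n\le Cn^{-1/2}.$$

For $l=2n$, the right side of (18) is $-3n\,d_nd_{2n}$. Itô's formula, (L), Gronwall's lemma and BDG yield

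$$\|Y^n-Y^{2n}\|_{\mathcal S^2}^2+\|Z^n-Z^{2n}\|_{\mathcal H^2}^2\le Cn\,\mathbb E\int(d_n^2+d_{2n}^2)\le Cn^{-1/2}.$$

Summing the square roots over $n,2n,4n,\dots$ proves the bound. The squared constant is at most a fixed multiple of the right side of (16). Integrating in $x$ and using (N) gives the estimate for $u^n-u$.

### 6.2. Optimality

For every large square $n$ we construct data with $|f|,|h|\le1$ and $\|Z^n-Z\|_{\mathcal H^2}\ge c_0n^{-1/4}$, where $c_0>0$ is absolute.

Take all dimensions equal to one, $T=1$, $\xi=0$ and $D=[0,\infty)$; translating $D$ changes neither the errors nor the penalization. Let $n=N^2$, $\delta=1/N$ and $t_i=i\delta$. In the $i$th block consider the intervals

$$I_i=[t_i-\delta^2,t_i],\qquad I_i'=[t_i-\delta^2-\delta^3,\,t_i-\delta^2],\qquad I_i''=[t_{i-1},t_{i-1}+\delta/2].$$

Let $\varepsilon_i$ be the sign of the increment of $B$ over $I_i'$. Set $h=\varepsilon_i$ on $I_i$ and $f=-1$ on $I_i''$. Both vanish elsewhere.

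*The solutions stay near zero.* The process $K$ is increasing, and $dK^n=0$ where $Y^n>Y$. So Itô's formula for $((Y^n-Y)^+)^2$ gives $Y^n\le Y$. By (17), $\|(Y_t^n)^-\|_{L^2}\le2\delta$.

Itô's formula for $Y^2$ gives $2\sum_i\mathbb E\int_{I_i''}Y\le\int h^2=\delta$. Moreover $\mathbb EY_{t_i}\le\mathbb EY_s+\delta/2$ for $s\in I_i''$. Hence $\sum_i\mathbb EY_{t_i}\le3/2$. The vectors $\zeta_i=(Y_{t_i},Y^n_{t_i})/\delta$ therefore satisfy

$$\frac1N\sum_{i=1}^N\mathbb E|\zeta_i|\le C. \tag{19}$$

*Each block contributes to the error.* The data after $t_i$ involve only increments of $B$ after $t_i$. So $\zeta_i$ is $\mathcal F^W_{t_i,1}$-measurable. It is independent of the Brownian motion $\beta_s=(W_{t_i}-W_{t_i-\delta^2s})/\delta$, $0\le s\le1$.

By uniqueness, both equations are solved pathwise on $I_i$, with $Z=Z^n=0$. Write $I_i'=[\tau',\tau]$. By scaling,

$$Y_\tau-Y_\tau^n=\delta\,g(\zeta_i,\varepsilon_i\beta),\qquad g((y,y'),\beta):=x_1-x'_1.$$

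Here $x$ is the Skorokhod reflection of $y+\beta$ at zero, and $x'_s=y'+\beta_s+\int_0^s(x'_r)^-dr$.

The map $g$ is Lipschitz for the uniform norm. Along the paths $\beta_s=\lambda s$, it stays bounded as $\lambda\to+\infty$ and tends to $+\infty$ as $\lambda\to-\infty$. Since Wiener measure has full support,

$$v(\zeta)=\tfrac14\,\mathbb E\big[g(\zeta,\beta)-g(\zeta,-\beta)\big]^2$$

is continuous and strictly positive on $[0,\infty)\times\mathbb R$. By (19) and Markov's inequality, $\sum_i\mathbb Ev(\zeta_i)\ge c_1N$ for an absolute $c_1>0$.

Given $\mathcal G_{\tau'}$, only $\varepsilon_i$ is random in the formula for $Y_\tau-Y^n_\tau$. So the expected conditional variance of $Y_\tau-Y^n_\tau$ is $\delta^2\mathbb Ev(\zeta_i)$.

On $I_i'$, the process $Y$ is the conditional expectation of $Y_\tau\ge0$, and $K$ is constant. The increment of $K^n$ over $I_i'$ has $L^2$ norm at most $n\delta^3\cdot2\delta=2\delta^2$. Therefore

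$$\delta^2\mathbb Ev(\zeta_i)\le\mathbb E\big|(Y-Y^n)_\tau-(Y-Y^n)_{\tau'}\big|^2\le2\,\mathbb E\int_{I_i'}|Z-Z^n|^2dt+8\delta^4.$$

Summing over $i$ gives $\|Z-Z^n\|_{\mathcal H^2}^2\ge c_1\delta/2-4\delta^3$. Since $\delta=n^{-1/2}$, the claim follows. ∎
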